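# A short proof of the classification of ℂ-boundaries with at most five crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $\mathbb C$-boundary, in the sense of Boileau and Rudolph, is a link cut by a plane algebraic curve on the boundary of a smooth 4-ball in $\mathbb C^2$. It is called strong if the curve is connected outside the ball. Kruzhilin and Orevkov classified the (strong) $\mathbb C$-boundaries with at most five crossings and deduced that quasipositive links, strong $\mathbb C$-boundaries, $\mathbb C$-boundaries and all links form four different classes.

We give a simpler proof of this theorem. The restrictions come from the slice-Bennequin inequality, and all the non-quasipositive examples are found on one smooth cubic.

## §1. Introduction

Consider an algebraic curve $A\subset\mathbb C^2$, possibly singular, and a smoothly embedded closed 4-ball $B$ whose boundary is transverse to $A$. The link $A\cap\partial B$, oriented as the boundary of $A\cap B$, is a *$\mathbb C$-boundary* [2]. It is a *strong $\mathbb C$-boundary* [8] if $A$ and $B$ can be chosen with $A\setminus B$ connected.

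Round balls give exactly the *quasipositive* links [1, 12], that is, the closures of products of conjugates of the braid generators $\sigma_i$. Write $\mathcal Q$, $\mathcal{SB}$ and $\mathcal B$ for the classes of quasipositive links, strong $\mathbb C$-boundaries and $\mathbb C$-boundaries. Then
$$\mathcal Q\subset\mathcal{SB}\subset\mathcal B\subset\{\text{all links}\}.\tag{1}$$
Boileau and Rudolph [2] showed that the last inclusion is strict. Kruzhilin and Orevkov proved the following theorem. Here $L^*$ is the mirror image of $L$, the symbol $\sqcup$ denotes split sum, and the names of links are fixed by Table 1 in §4.

**Theorem 1.1** ([8]). *All the inclusions in (1) are strict. More precisely, let $L$ be a link with at most five crossings and with no split unknotted component. Then $L$ and its split sums with trivial links*

1. *belong to $\mathcal Q$ if $L$ is one of the first ten links in Table 1;*
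2. *belong to $\mathcal{SB}\setminus\mathcal Q$ if $L$ is $2_1\#2_1^*$, $3_1\#2_1^*$, or the Whitehead link $5_1^2$;*
3. *belong to $\mathcal B\setminus\mathcal{SB}$ if $L$ is $2_1\sqcup2_1^*$ or $3_1\sqcup2_1^*$;*
4. *do not belong to $\mathcal B$ in the remaining fourteen cases.*

The proof in [8] uses the Thom conjecture for immersed surfaces, Orevkov's theorem on sums of quasipositive links [9], the Franks–Williams–Morton inequality and Murasugi's inequality. It requires estimates of two slice Euler characteristics, and it excludes links from $\mathcal B$ by three different arguments. The link $5_1^2$ is realized there by following a deformation of balls in pictures. Later Orevkov [10] reached six crossings with the same obstructions and a new general construction, which gave a second pictorial realization of $5_1^2$.

We need none of the four results just named. One inequality (Proposition 3.4) handles all the links outside $\mathcal{SB}$, and the realization of $5_1^2$ reduces to one application of the braid relation. The split unknots, which are only commented on in [8], are treated in full. We do not revisit the further families of examples in [8, §§2, 4, 5].

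Links are oriented and non-empty, $O$ is the unknot, and $-L$ is $L$ with reversed orientation. Surfaces are smooth, compact, oriented and properly embedded. They have **no closed components** unless we say otherwise. Corners are tacitly smoothed. For an $n$-braid $\beta$ with exponent sum $e$, we denote its closure by $\hat\beta$ and put
$$\operatorname{sl}(\beta)=e-n.$$
We rely on two theorems of Rudolph.

**Theorem 1.2** (the slice-Bennequin inequality [14, §3]). *If a surface $F\subset B^4$ has boundary $\hat\beta$, then $\chi(F)\le-\operatorname{sl}(\beta)$.*

Rudolph deduced this from [7]. It also has a combinatorial proof [11, 15].

**Theorem 1.3** ([12]). *Each quasipositive link is cut by an algebraic curve on the boundary of a round ball.*

Theorem 1.3 serves only to give the first inclusion in (1). For a round ball $B$, the maximum principle shows that every component of $A\setminus B$ is unbounded. A generic line close to the line at infinity misses $B$ and meets all these components. Adding it to $A$ makes $A\setminus B$ connected.

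**Plan of the paper.** In §2 we realize the five links in parts 2 and 3 of Theorem 1.1. In §3 we derive restrictions from Theorem 1.2. In §4 we go through the list of links.

## §2. Five $\mathbb C$-boundaries on a cubic

The first construction is that of [8, Theorem 2.1]. We state it for smooth surfaces because it will be used again in §3.

**Lemma 2.1.** *Let $V_0\subset\operatorname{Int}V$ be 4-balls, and let $G\subset V\setminus\operatorname{Int}V_0$ be a cobordism from $L_0\subset\partial V_0$ to $L\subset\partial V$. Let $U$ be a thin tubular neighbourhood of an arc $I$ joining the two spheres. Then the closure $B$ of $V\setminus(V_0\cup U)$ is a 4-ball. If $I$ misses $G$, then $G\cap B$ has boundary $L\sqcup(-L_0^*)$. If $I\subset G$, then $G\cap B$ has boundary $L\#(-L_0^*)$ and Euler characteristic $\chi(G)+1$.*

*Proof.* By the disk theorem, $V\setminus\operatorname{Int}V_0\cong S^3\times[0,1]$. Homotopic arcs in a 4-manifold are isotopic, so we may take $I=\{\mathrm{pt}\}\times[0,1]$. Thus $B\cong B^3\times[0,1]$. Its boundary is the connected sum of $\partial V$ and the oppositely oriented $\partial V_0$, formed along the tube around $I$. In the first case $G$ misses this tube. In the second it meets the tube in two parallel arcs, and $G\cap B$ is $G$ cut along $I$. ∎

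For the rest of this section,
$$A=\{w^2=z^3-z\}.$$
Let $D\subset\mathbb C$ be a disk with $m\ge1$ roots of $z^3-z$ in its interior and none on its boundary. Put $V=D\times D'$, where $D'$ is a sufficiently large disk. Then $A\cap\partial V$ is the closure of $\sigma_1^m$. Both $A\cap V$ and $A\setminus V$ are connected, since they are double coverings with non-trivial monodromy around a root and around infinity, respectively.

**Proposition 2.2.** *The links $2_1\sqcup2_1^*$ and $3_1\sqcup2_1^*$ are $\mathbb C$-boundaries. The links $2_1\#2_1^*$ and $3_1\#2_1^*$ are strong $\mathbb C$-boundaries.*

*Proof.* Take bidisks $V_0\subset\operatorname{Int}V$ as above, with $m=2$ for $V_0$ and $m=2$ or $3$ for $V$. Apply Lemma 2.1 to the part of $A$ between them. An arc disjoint from $A$ gives the split sums, and an arc on $A$ gives the connected sums. In the latter case $A\setminus B$ consists of the connected pieces $A\setminus V$ and $A\cap V_0$ joined by a strip. ∎

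For the Whitehead link we keep the curve and change the projection. Recall that a *braided surface* of degree $n$ is a surface $S\subset D\times\operatorname{Int}D'$ whose projection to $D$ is an orientation-preserving $n$-fold simple branched covering. Near a ramification point it is modelled on $z=w^2$ or $z=\bar w^2$. Let $p_1,\dots,p_k$ be the branch points, and let $x_1,\dots,x_k$ be standard loops around them with product $\partial D$. The monodromy $\rho$ sends loops in $D\setminus\{p_1,\dots,p_k\}$ to $n$-braids. The link lying over a simple closed curve $\gamma$ is the closure of $\rho(\gamma)$.

We use the standard description of these surfaces [13], [6]. For each word $u=u_1\cdots u_k$ in the letters $\sigma_i^{\pm1}$ there is a braided surface $S(u)$ with $\rho(x_j)=u_j$. It is unique up to an orientation-preserving diffeomorphism of the bidisk. It is obtained by pushing into the 4-ball the usual Seifert surface of $\hat u$, made of $n$ parallel disks and one half-twisted band for each letter.

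**Proposition 2.3.** *The link $5_1^2$, the closure of $(\sigma_1\sigma_2^{-1})^2\sigma_1$, is a strong $\mathbb C$-boundary.*

*Proof.* Take $V$ with $m=3$, so that $A\cap V=S(\sigma_1^3)$. Consider the word
$$u=\sigma_1\,\sigma_2^{-1}\,\sigma_1\,\sigma_1.$$
In its Seifert surface the third disk is attached by a single band and can be retracted. This leaves the Seifert surface of $\sigma_1^3$. Hence there is an orientation-preserving diffeomorphism of pairs
$$\varphi:(D\times D',\,S(u))\longrightarrow(V,\,A\cap V).$$

The loop $x_2x_3x_4$ is represented by a simple closed curve. Apply to it the Dehn twist about $c=x_1x_2$ which takes $x_2$ to $c^{-1}x_2c$ and fixes $x_3$ and $x_4$. We get a simple closed curve $\gamma$, bounding a disk $D_\gamma\subset\operatorname{Int}D$, with
$$\rho(\gamma)=\rho(c^{-1}x_2c\,x_3x_4)=(\sigma_2\sigma_1^{-1}\sigma_2^{-1})\,\sigma_1\sigma_2^{-1}\sigma_1^2=(\sigma_1^{-1}\sigma_2^{-1}\sigma_1)\,\sigma_1\sigma_2^{-1}\sigma_1^2 .$$
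This braid is conjugate to $\sigma_2^{-1}\sigma_1^2\sigma_2^{-1}\sigma_1$, which is a cyclic permutation of $(\sigma_1\sigma_2^{-1})^2\sigma_1$. So $A$ cuts the link $5_1^2$ on the boundary of the ball $B=\varphi(D_\gamma\times D'')$, where $D''$ is a slightly shrunken copy of $D'$.

The part of $S(u)$ over the annulus $D\setminus D_\gamma$ is a branched covering of this annulus. Hence every component of $(A\cap V)\setminus B$ reaches $\partial V$. Since $A\setminus V$ is connected, so is $A\setminus B$. ∎

## §3. Restrictions coming from the slice-Bennequin inequality

We use only the following smooth property of $\mathbb C$-boundaries. A similar idea underlies the squeezed knots of [4].

**Definition 3.1.** A link $L$ is a *cross-section* if there are 4-balls $B\subset\operatorname{Int}V$, a braid $\alpha$, and a connected surface $G\subset V$ transverse to $\partial B$, such that
$$G\cap\partial B=L,\qquad \partial G=\hat\alpha,\qquad \chi(G)\ge-\operatorname{sl}(\alpha).$$
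It is a *strong cross-section* if, in addition, $G\setminus B$ is connected.

**Lemma 3.2** (cf. [14, §3]). *Every (strong) $\mathbb C$-boundary is a (strong) cross-section.*

*Proof.* Let $L=A\cap\partial B$, where $A$ is reduced of degree $d$. Perturb $A$ so that its projective closure becomes smooth and transverse to the line at infinity. This does not change $L$. It preserves the connectedness of $A\setminus B$, because Milnor fibres of reduced plane curve singularities are connected.

For a large round ball $V$, the surface $G=A\cap V$ is connected of genus $(d-1)(d-2)/2$. Its boundary is the $d$-component closure of $\alpha=(\sigma_1\cdots\sigma_{d-1})^d$. Thus $\chi(G)=2d-d^2=-\operatorname{sl}(\alpha)$. Removing the $d$ ends of $A$ does not disconnect $A\setminus B$. ∎

**Lemma 3.3.** *If $L\sqcup O$ is a (strong) cross-section, then so is $L$.*

*Proof.* Let $\Delta\subset\partial B\setminus L$ be a disk bounded by $O$. In a collar $\partial B\times[-1,1]$, replace the annulus $O\times[-1,1]\subset G$ by the disks $\Delta\times\{\pm1\}$. The new surface, which may have a closed component, cuts $L$ on $\partial B$. Its Euler characteristic is $\chi(G)+2$. If it is connected, we are done.

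Otherwise it has two components. If one of them lies inside $B$, it is closed, and we discard it. If both meet $V\setminus B$, we join them there by a tube compatible with the orientations. Either operation lowers $\chi$ by at most $2$. If $G\setminus B$ was connected, the part outside $B$ stays connected throughout. ∎

A *band move* is an oriented surgery on a link along a band. For example, inserting or deleting a letter in a braid word is a band move. The trace of $k$ band moves is a cobordism with $\chi=-k$, and each of its components meets both ends.

Boileau and Rudolph [2, Corollary 1.9] and Kruzhilin and Orevkov [8, Proposition 3.7] obtained restrictions by adding a second $\mathbb C$-boundary to the given one. The next proposition is a variant of that idea in which the second summand is an arbitrary closed braid, added at infinity.

**Proposition 3.4.** *Let $L$ be a cross-section as in Definition 3.1, and put $F=G\cap B$.*

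(a) *If $k\ge0$ band moves turn $L^*$ into $\hat\beta$, then*
$$2+\operatorname{sl}(\beta)-k\ \le\ \chi(F)\ \le\ k-\operatorname{sl}(\beta).$$
*In particular, $k>\operatorname{sl}(\beta)$.*

(b) *If $G\setminus B$ is connected, $L^*=M\sqcup\hat\beta$, and $M$ bounds a surface $S\subset B^4$, then*
$$2+\operatorname{sl}(\beta)+\chi(S)\ \le\ \chi(F).$$

*Proof.* In both cases there is a cobordism $\Sigma$ between $L^*$ and $\hat\beta$. In (a) it is the trace of the band moves, and $\chi(\Sigma)=-k$. In (b) it is the disjoint union of $S$ and $\hat\beta\times[0,1]$, and $\chi(\Sigma)=\chi(S)$. The upper bound in (a) is Theorem 1.2 for the union of $\Sigma$ and the mirror image of $F$. It remains to show that $\chi(F)\ge2+\operatorname{sl}(\beta)+\chi(\Sigma)$.

Choose a ball $V_0\subset\operatorname{Int}B$. Place the mirror image of $\Sigma$ in $B\setminus\operatorname{Int}V_0$ as a cobordism from $\hat\beta^*$ to $L$, and let $G'$ be its union with $G\setminus B$. Since $G$ is connected, every component of $G\setminus B$ is adjacent to $L$, and at least one of them reaches $\partial V$. In case (a) it follows that every component of $G'$ reaches $\partial V_0$. In case (b) the surface $G'$ is connected. So in both cases $G'$ has no closed components and contains an arc from $\partial V$ to $\partial V_0$.

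Apply Lemma 2.1 to this arc. It gives a surface in a 4-ball with boundary $\hat\alpha\#(-\hat\beta)$ and Euler characteristic $\chi(G')+1$. This link is the closure of a braid with
$$\operatorname{sl}=\operatorname{sl}(\alpha)+\operatorname{sl}(\beta)+1.$$
To see this, read $\beta$ backwards and put it beside $\alpha$ so that they share one string, after conjugating both to bring the required components to that string. Now Theorem 1.2 gives
$$\chi(G)-\chi(F)+\chi(\Sigma)+1\ \le\ -\operatorname{sl}(\alpha)-\operatorname{sl}(\beta)-1\ \le\ \chi(G)-\operatorname{sl}(\beta)-1 .$$
This is the required inequality. ∎

To exclude links from $\mathcal Q$, we apply Theorem 1.2 to their components. Restrictions of this kind are known; compare [3, Theorem 1.3]. We call a link *slice* if its components bound disjoint disks in $B^4$, and we write $g$ for the Seifert genus.

**Proposition 3.5.** *A quasipositive link $K_1\cup\dots\cup K_\mu$ is slice if*
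$$\sum_i g(K_i)+\sum_{i<j}\operatorname{lk}(K_i,K_j)\le0.\tag{2}$$

*Proof.* Write the link as $\hat\beta$, where the $n$-braid $\beta$ is a product of $e$ conjugates of generators. Deleting $e$ letters makes $\beta$ trivial, so $\hat\beta$ bounds a surface $F$ with $\chi(F)=n-e$. Let $\beta_i$ be the braid formed by the strings of $K_i$. Theorem 1.2 gives $\operatorname{sl}(\beta_i)\le2g(K_i)-1$. Hence
$$-\chi(F)=\operatorname{sl}(\beta)=\sum_i\operatorname{sl}(\beta_i)+2\sum_{i<j}\operatorname{lk}(K_i,K_j)\le-\mu .$$
A surface with $\mu$ boundary circles and $\chi\ge\mu$ is a union of $\mu$ disks. ∎

## §4. Links with at most five crossings

By the standard tables (see [8, §6]), there are 29 oriented links with at most five crossings and no split unknotted component. They are the sixteen links of Table 1 and their mirror images. Three of the sixteen are equal to their mirror images. The letters refer to the comments below. An entry without a letter follows from (1) or from the displayed quasipositive braid.

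**Table 1**

| $L$ | braid | $L\in\mathcal Q$ | $L\in\mathcal{SB}$ | $L\in\mathcal B$ | $L^*\in\mathcal B$ |
|---|---|---|---|---|---|
| $2_1$ | $\sigma_1^2$ | yes | yes | yes | no (b) |
| $3_1$ | $\sigma_1^3$ | yes | yes | yes | no (b) |
| $4_1^2$ | $\sigma_1^4$ | yes | yes | yes | no (b) |
| $(4^2_{1-})^*$ | $(\sigma_1^{-1}\sigma_2\sigma_1)\sigma_1\sigma_2$ | yes | yes | yes | no (b) |
| $5_1$ | $\sigma_1^5$ | yes | yes | yes | no (b) |
| $5_2$ | $\sigma_1^2\sigma_2(\sigma_2\sigma_1\sigma_2^{-1})$ | yes | yes | yes | no (b) |
| $2_1\#2_1$ | $\sigma_1^2\sigma_2^2$ | yes | yes | yes | no (b) |
| $3_1\#2_1$ | $\sigma_1^3\sigma_2^2$ | yes | yes | yes | no (b) |
| $2_1\sqcup2_1$ | $\sigma_1^2\sigma_3^2$ | yes | yes | yes | no (b) |
| $3_1\sqcup2_1$ | $\sigma_1^3\sigma_3^2$ | yes | yes | yes | no (b) |
| $2_1\#2_1^*$ | $\sigma_1^2\sigma_2^{-2}$ | no (f) | yes (a) | yes | $L^*=L$ |
| $3_1\#2_1^*$ | $\sigma_1^3\sigma_2^{-2}$ | no (f) | yes (a) | yes | no (c) |
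| $5_1^2$ | $(\sigma_1\sigma_2^{-1})^2\sigma_1$ | no (f) | yes (a) | yes | no (c) |
| $2_1\sqcup2_1^*$ | $\sigma_1^2\sigma_3^{-2}$ | no | no (e) | yes (a) | $L^*=L$ |
| $3_1\sqcup2_1^*$ | $\sigma_1^3\sigma_3^{-2}$ | no | no (e) | yes (a) | no (d) |
| $4_1$ | $(\sigma_1\sigma_2^{-1})^2$ | no | no | no (d) | $L^*=L$ |

We use four band moves:
$$4_1\ \longrightarrow\ 5_1^2\ \longrightarrow\ 3_1\ \longleftarrow\ 3_1\#2_1^*\ \longleftarrow\ 3_1\sqcup2_1^*.\tag{3}$$
The leftmost one inserts a letter $\sigma_1$, and the rightmost one forms the connected sum. Each of the middle two deletes a letter $\sigma_2^{-1}$. This leaves a conjugate of $\sigma_1^3\sigma_2^{-1}$, whose closure is that of the 2-braid $\sigma_1^3$. Note that $\operatorname{sl}(\sigma_1^3)=1$.

We also need the following observation.

> $(*)$ None of $4_1$, $2_1\sqcup2_1^*$, $3_1\sqcup2_1^*$, $3_1^*\sqcup2_1$ bounds a surface $F\subset B^4$ with $\chi(F)\ge1$.

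Indeed, such a surface has a disk component. Its boundary is a slice knot having linking number zero with the rest of the link. But the components of the Hopf links have linking number $\pm1$ with the rest. The trefoils and $4_1$ are not slice, since their determinants $3$ and $5$ are not squares [5].

**Comments on the table.** In (b)–(d) we show that the link is not a cross-section, and in (e) that it is not a strong cross-section. This suffices by Lemma 3.2.

(a) See Propositions 2.2 and 2.3.

(b) The ten braids have $\operatorname{sl}=0,1,2,0,3,1,1,2,0,1$, respectively. Since these numbers are non-negative, Proposition 3.4(a) with $k=0$ excludes the mirror images of their closures.

(c) By (3), one band move turns $5_1^2$ or $3_1\#2_1^*$ into $3_1$. Proposition 3.4(a) with $k=\operatorname{sl}(\beta)=1$ excludes their mirror images.

(d) By (3), two band moves turn the mirror image of $4_1$ or of $3_1^*\sqcup2_1$ into $3_1$. Proposition 3.4(a) gives $\chi(F)\ge2+1-2=1$, contrary to $(*)$.

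(e) Here $L^*=M\sqcup2_1$, where $M$ is $2_1^*$ or $3_1^*$. The link $M$ has a Seifert surface with $\chi\ge-1$. Proposition 3.4(b) with $\beta=\sigma_1^2$ gives $\chi(F)\ge2+0-1=1$, contrary to $(*)$.

(f) The links $2_1\#2_1^*$ and $5_1^2$ have unknotted components and total linking number $0$. The components of $3_1\#2_1^*$ have genera $1$ and $0$ and linking number $-1$. So all three links satisfy (2), and it remains to see that none is slice. The two connected sums have a non-zero linking number. If $5_1^2$ bounded two disjoint disks, then by (3) the knot $3_1$ would bound a surface with $\chi=1$, contrary to Theorem 1.2.

**Split unknots.** Adding a split unknot preserves each of the three classes. For $\mathcal Q$, add a string to the braid. For $\mathcal{SB}$ and $\mathcal B$, join $B$ by a thin tube missing $A$ to a small ball centred at a smooth point of $A\setminus B$.

The negative answers (b)–(e) persist by Lemmas 3.2 and 3.3. Those in (f) persist because split unknots do not affect (2), and a sublink of a slice link is slice.

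This proves the classification. The links $2_1\#2_1^*$, $2_1\sqcup2_1^*$ and $2_1^*$ show that the three inclusions in (1) are strict, which completes the proof of Theorem 1.1. ∎

## References

1. M. Boileau, S. Orevkov, *Quasipositivité d'une courbe analytique dans une boule pseudo-convexe*, C. R. Acad. Sci. Paris, Sér. I **332** (2001), 825–830.
2. M. Boileau, L. Rudolph, *Nœuds non concordants à un $\mathbb C$-bord*, Vietnam J. Math. **23** (1995), 13–28.
3. C. Collari, *Slice-torus link invariants, combinatorial invariants, and positivity conditions*, arXiv:2008.06921.
4. P. Feller, L. Lewark, A. Lobb, *Squeezed knots*, arXiv:2202.12289.
5. R. H. Fox, J. W. Milnor, *Singularities of 2-spheres in 4-space and cobordism of knots*, Osaka J. Math. **3** (1966), 257–267.
6. S. Kamada, *Braid and Knot Theory in Dimension Four*, Math. Surveys Monogr. 95, Amer. Math. Soc., 2002.
7. P. Kronheimer, T. Mrowka, *Gauge theory for embedded surfaces, I*, Topology **32** (1993), 773–826.
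8. N. G. Kruzhilin, S. Yu. Orevkov, *Plane algebraic curves in fancy balls*, arXiv:2007.00098.
9. S. Yu. Orevkov, *Quasipositive links and connected sums*, arXiv:1906.03454.
10. S. Yu. Orevkov, *$\mathbb C$-boundary links up to six crossings*, arXiv:2306.07438.
11. J. Rasmussen, *Khovanov homology and the slice genus*, Invent. Math. **182** (2010), 419–447.
12. L. Rudolph, *Algebraic functions and closed braids*, Topology **22** (1983), 191–202.
13. L. Rudolph, *Braided surfaces and Seifert ribbons for closed braids*, Comment. Math. Helv. **58** (1983), 1–37.
14. L. Rudolph, *Quasipositivity as an obstruction to sliceness*, Bull. Amer. Math. Soc. **29** (1993), 51–59.
15. A. Shumakovitch, *Rasmussen invariant, slice-Bennequin inequality, and sliceness of knots*, J. Knot Theory Ramifications **16** (2007), 1403–1412.
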